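# Optimal Representation in the Ordinal Core

Claude

*Autonomous unpublished manuscript*

## Abstract

When voters only rank outcomes, the core of a budgeted collective decision can be empty. Song and Nguyen (2026) therefore introduced the $(\lambda,\gamma)$-randomized core: a lottery in which each voter belongs, with probability at least $\lambda$, to a group that satisfies all core constraints up to a factor $\gamma$. They asked which pairs $(\lambda,\gamma)$ can be achieved. We answer this exactly for $1\le\gamma\le 3/2$, where the optimal probability is $\lambda=\gamma/2$ for arbitrary monotone preferences and subadditive costs. In particular, every voter can be given the *exact* core guarantee with probability $1/2$. For $\gamma\ge2$ we obtain $\lambda=1-e^{-\gamma}$ in place of $1-e^{1-\gamma}$. Both results come from a new rounding of the ordinal Lindahl equilibrium, which never exceeds the budget and whose covering guarantee is best possible for every $\gamma\ge1$. We also give a deterministic polynomial-time algorithm for the $6.13$-approximate core. The previous polynomial-time factor in this model was $11.6$.

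## 1 Introduction

In participatory budgeting and committee elections, a group of voters can claim a share of the budget proportional to its size. An outcome lies in the *core* if no group can use its share to buy something that all its members prefer. With divisible goods and convex preferences, a Lindahl equilibrium provides such an outcome (Foley 1970). With discrete outcomes and ordinal preferences, a Condorcet cycle already rules it out.

There are two natural ways to relax the requirement. One may ask blocking groups to be $\gamma$ times larger, or one may protect only some of the voters. Song and Nguyen (2026) combine the two in the *$(\lambda,\gamma)$-randomized core*, where each voter is protected with probability at least $\lambda$. Using their Lindahl Equilibrium with Ordinal Preferences (LEO), they achieve $\lambda=1-e^{1-\gamma}$. This gives nothing at $\gamma=1$, the exact core. The loss comes from rounding: part of the budget is held in reserve in case the rounded outcome overshoots.

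We make three contributions.

First, we determine the optimal tradeoff for $1\le\gamma\le3/2$. A $(\gamma/2,\gamma)$-randomized core always exists, and no larger probability can be guaranteed. The Condorcet cycle is therefore the worst instance throughout this range. We also improve the guarantee for every larger $\gamma$.

| $\gamma$ | 1 | 3/2 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\lambda$ in Song and Nguyen (2026) | 0 | 0.393 | 0.632 | 0.864 | 0.950 |
| $\lambda$ in this paper | **1/2** (optimal) | **3/4** (optimal) | 0.864 | 0.950 | 0.981 |

One consequence is that every electorate contains three quarters of the voters whose own $2$-approximate core is nonempty.

Second, we solve the underlying rounding problem. We keep no reserve. Instead, we repeatedly draw an outcome that still fits, with its equilibrium weight tilted by a power of one minus its normalized cost. With the right exponent, arbitrary costs are no worse than the worst equal costs. The resulting bound is tight for every $\gamma\ge1$.

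Third, we compute a $6.13$-approximate core outcome, protecting all voters, in time polynomial in the number of outcomes that may be used to block. Song and Nguyen reach $11.6$ in polynomial time and prove existence at $6.24$. Our algorithm lets a voter be partly served in a round, and carries only her unserved fraction forward.

We do not determine the smallest $\gamma$ for which all voters can be protected, nor the optimal tradeoff for $\gamma>3/2$.

Section 2 sets up the model and Section 3 the equilibrium. Section 4 proves the optimal tradeoff. Sections 5 and 6 give the deterministic algorithm, and Section 7 discusses applications. Two short proofs are deferred to the Appendix.

### Related Work

*Randomized core.* The model, the partial core and the randomized core are due to Song and Nguyen (2026), the closest earlier work. Stable lotteries (Cheng et al. 2020; Jiang et al. 2020) bound the *expected* size of a blocking group. A randomized core instead imposes the constraints in every realization, on a random set of voters.

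*Deterministic approximate core.* Jiang et al. (2020) prove a factor of $32$ for monotone preferences and a lower bound of $2$. They also introduced the scheme of serving the remaining voters with geometrically decreasing budgets, which Section 5 refines. For rankings of unit-cost candidates, Charikar et al. (2025) obtain $9.82$. A fixed-point argument of Song et al. (2026) lowers this to $4.911$; see Charikar et al. (2026) and Colinot and Newman (2026). That argument does not supply a polynomial-time algorithm. For approval committees, the exact core is now known to be nonempty (Becker et al. 2026).

*Lindahl equilibrium approach.* Section 3 restates LEO with weights on the voters, and we claim no novelty for it. Writing prices as a function of rank follows Charikar et al. (2025, 2026). The observation that uniform incomes lead to a linear program is due to Song and Nguyen.

*Budgeted coverage.* Khuller et al. (1999) approximate the best *integral* solution of a coverage problem under a budget. Our rounding lemma compares with a *fractional* cover, and it gives a guarantee to each element separately.

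## 2 Model

### 2.1 Budgeted Social Choice

An instance consists of a set $N$ of $n$ voters, a finite set $\mathcal O$ of outcomes, a cost function $c$, and a budget $B>0$. The null outcome $\perp$ has cost $0$, and all other costs are positive. Voter $i$ has a complete and transitive preference $\succeq_i$ in which $\perp$ is a worst outcome. Ties are allowed. Throughout, we use the assumption of Song and Nguyen.

**Assumption 1 (Merging).** Any two outcomes $o,o'$ have a merge $o\oplus o'\in\mathcal O$ that costs at most $c(o)+c(o')$ and that every voter weakly prefers to both.

For a set $S$ of outcomes, write $c(S)=\sum_{o\in S}c(o)$. Let $\bigoplus S$ be the result of merging its members in any fixed order, with $\bigoplus\emptyset=\perp$. This outcome costs at most $c(S)$, and every voter weakly prefers it to each member of $S$. In participatory budgeting with monotone preferences, merging is set union.

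### 2.2 Solution Concepts

An outcome is *feasible* if it costs at most $B$.

**Definition 2.1 (Partial and approximate core).** A feasible outcome $o^*$ and a set $V\subseteq N$ form a *$\gamma$-partial core* solution if, for every feasible $o$,
$$
|\{i\in V: o\succ_i o^*\}|\le \gamma\,\frac{c(o)}{B}\,n. \tag{1}
$$
The voters in $V$ are *represented*. If $V=N$, then $o^*$ is in the *$\gamma$-approximate core*. If (1) is required only for $o$ in a *comparison set* $\mathcal C$, we add "with respect to $\mathcal C$".

**Definition 2.2 (Randomized core).** A *$(\lambda,\gamma)$-randomized core* is a distribution over $\gamma$-partial core solutions under which every voter is represented with probability at least $\lambda$.

## 3 Weighted Lindahl Equilibrium with Ordinal Preferences

Fix $\mathcal C\subseteq\mathcal O\setminus\{\perp\}$. Each voter lists $\mathcal C$ from best to worst, breaking ties in a fixed way. By Assumption 1, for $S\subseteq\mathcal C$ and $o\in\mathcal C$,
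$$
o\succ_i\textstyle\bigoplus S\quad\Longrightarrow\quad o\text{ precedes every member of }S\text{ in the list of }i. \tag{2}
$$
For an allocation $y\in\mathbb R_+^{\mathcal C}$, write $y(A)=\sum_{o\in A}y_o$. Let $Y_i(o)$ be the mass of the initial segment of $i$'s list that ends with $o$, including $o$.

A *price curve* is a continuous nonincreasing function $\psi:\mathbb R_+\to\mathbb R_+$ that vanishes on $[L,\infty)$ for some $L>0$. Voter $i$'s personal price for $o$ is $\psi(Y_i(o))$. The curve plays the role of the decreasing quantile function of the random income in LEO.

**Definition 3.1 (Weighted LEO).** Given a price curve $\psi$, weights $r_i\ge0$ and a price level $\beta>0$, an allocation $y$ is a *weighted LEO* if
$$
\sum_{i\in N}r_i\,\psi(Y_i(o))\le\beta\,c(o)\qquad\text{for all }o\in\mathcal C, \tag{3}
$$
with equality whenever $y_o>0$.

**Lemma 3.2.** A weighted LEO always exists. With $R=\sum_i r_i$, it satisfies
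$$
\beta\sum_{o\in\mathcal C}c(o)\,y_o\le R\int_0^\infty\psi(z)\,dz. \tag{4}
$$

The proof is in Appendix A.

## 4 From LEO to an Optimal Randomized Core

Write $z_+=\max\{z,0\}$. For $\gamma\ge1$, define
$$
\mu(\gamma)=\sup_{k\in\{1,2,\dots\}}\Big(1-\frac{\gamma}{k+1}\Big)_+^{\,k}.
$$
Lemma 4.3 shows that $\mu(\gamma)=1-\gamma/2$ for $\gamma\le3/2$, and that $\mu(\gamma)=e^{-\gamma}$ for $\gamma\ge2$. Our main result is the following.

**Theorem 1.**

1. For every $\gamma\ge1$, every instance has a $(1-\mu(\gamma),\gamma)$-randomized core.
2. If $\lambda>\gamma/2$, some instance has no $\gamma$-partial core solution representing at least $\lambda n$ voters. Hence it has no $(\lambda,\gamma)$-randomized core.

Consequently, for $1\le\gamma\le3/2$, a $(\lambda,\gamma)$-randomized core exists in every instance if and only if $\lambda\le\gamma/2$.

The same line extends to $\gamma<1$, up to rounding. If $\gamma n\ge1$, apply the case $\gamma=1$ to a uniformly random set of $\lfloor\gamma n\rfloor$ voters. This gives $\lambda=\lfloor\gamma n\rfloor/(2n)$.

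For the construction we rescale costs so that $B=\gamma$. The right side of (1) becomes $c(o)\,n$, so only outcomes of cost less than $1$ can violate it. The equilibrium will provide a fractional allocation of cost at most $1$, which we round as follows.

> **Algorithm 1: Tilted sampling**
>
> *Input:* $\gamma\ge1$, a set $\mathcal C$ with costs in $(0,1)$, and $y\in\mathbb R_+^{\mathcal C}$.
>
> 1. Set $\theta=1-1/\gamma$ and $w_o=y_o\,(1-c(o))^{\theta}$. Start with $b=\gamma$ and $S=\emptyset$.
> 2. While some outcome has $y_o>0$ and $c(o)\le b$, draw one such outcome with probability proportional to $w_o$. Add it to $S$ and subtract its cost from $b$.
> 3. Return $S$.

An outcome may be drawn more than once, and it is then paid for again. The algorithm stops because costs are positive, and it always satisfies $c(S)\le\gamma$.

**Lemma 4.1 (Rounding).** Suppose $\sum_o c(o)y_o\le1$. For every $A\subseteq\mathcal C$ with $y(A)\ge1$, the output of Algorithm 1 satisfies
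$$
\Pr[S\cap A=\emptyset]\le\mu(\gamma).
$$

No rounding can have a better constant. Fix $k$ with $k+1>\gamma$. Take $M$ outcomes with a common cost $c<1$ slightly above $\gamma/(k+1)$, each of mass $1/(Mc)$. At most $k$ of them fit in the budget. A uniformly random set of $\lceil Mc\rceil$ outcomes has mass at least $1$, and it avoids any $k$ given outcomes with probability tending to $(1-c)^k$ as $M\to\infty$.

**Proof of Theorem 1.** *Part 1.* Let $B=\gamma$ and $\mathcal C=\{o:0<c(o)<1\}$. No voter strictly prefers $\perp$ to anything, so it suffices to verify (1) on $\mathcal C$. If $\mathcal C$ is empty, $(\perp,N)$ is a solution. Assume otherwise.

For $0<\varepsilon\le1$, let $\psi_\varepsilon$ equal $1$ on $[0,1]$ and fall linearly to $0$ at $1+\varepsilon$. Apply Lemma 3.2 with $r_i=1$ and $\beta=n$. By (4), the resulting allocation costs at most $1+\varepsilon/2$. These allocations are therefore bounded, and they have a limit $y$ along some sequence $\varepsilon\to0$.

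If $Y_i(o)<1$ at the limit, then $i$'s price for $o$ equals $1$ for all small $\varepsilon$ in the sequence. Hence (3) and (4) give
$$
\sum_{o\in\mathcal C}c(o)y_o\le1,\qquad |\{i:Y_i(o)<1\}|\le c(o)\,n\quad\text{for all }o\in\mathcal C. \tag{5}
$$
Since $c(o)<1$, some voter has $Y_i(o)\ge1$, so $y(\mathcal C)\ge1$. Let $A_i$ be the shortest initial segment of $i$'s list with mass at least $1$. Run Algorithm 1 and set
$$
o^*=\textstyle\bigoplus S,\qquad V=\{i:S\cap A_i\ne\emptyset\}.
$$
The outcome $o^*$ is feasible. By Lemma 4.1, each voter lies in $V$ with probability at least $1-\mu(\gamma)$.

Suppose that $i\in V$ and $o\succ_i o^*$ for some $o\in\mathcal C$. By (2), $o$ precedes a member of $A_i$. Minimality of $A_i$ gives $Y_i(o)<1$. By (5), at most $c(o)n$ voters have this property, which proves (1).

*Part 2.* Take $n$ unit-cost projects $a_j$, $j\in\mathbb Z_n$, and a budget $1<B<2$. Outcomes are sets of projects. Voter $i\in\mathbb Z_n$ ranks the projects $a_i,a_{i+1},\dots,a_{i-1}$ and compares sets lexicographically.

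A feasible outcome is empty or is a single project $a_j$. In the first case all voters prefer any project. In the second, all voters except $j$ prefer $a_{j-1}$. Thus (1) forces $|V|\le1+\gamma n/B$. This is less than $\lambda n$ when $B$ is close to $2$ and $n$ is large. $\square$

Some realization of a $(3/4,3/2)$-randomized core has $|V|\ge3n/4$, and then $\frac32n\le2|V|$. This gives the consequence stated in the introduction.

**Corollary 4.2.** Every instance has a set $V$ of at least $3n/4$ voters such that the instance restricted to $V$, with the same budget, has a nonempty $2$-approximate core.

The cycle in Part 2 shows that the factor $2$ cannot be lowered, even if $3/4$ is replaced by any positive constant.

### 4.1 Proof of Lemma 4.1

We first bound the probability of missing $A$ by a product along a single sequence of draws. We then reduce to one cost inside $A$, and finish with the following inequality, proved in Appendix B.

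**Lemma 4.3.** Let $\gamma\ge1$ and
$$
f(s)=\frac{1-(\gamma-1)s}{1+s}.
$$
If $s_1,\dots,s_T\ge0$ have sum at least $1$ and every $f(s_t)$ is positive, then $\prod_t f(s_t)\le\mu(\gamma)$. Moreover, $\mu(\gamma)=1-\gamma/2$ for $\gamma\le3/2$, and $\mu(\gamma)=e^{-\gamma}$ for $\gamma\ge2$.

**Proof of Lemma 4.1.** Choose $0\le x\le y$, supported on $A$, with total mass exactly $1$. Put
$$
m=\sum_{a\in A}x_a\,(1-c(a))>0 .
$$
The fractional cost outside $A$ is at most $m$:
$$
\sum_{o\notin A}c(o)y_o\le1-\sum_{a\in A}c(a)x_a=m. \tag{6}
$$
Let $Q(b)$ be the probability that the loop, started with remaining budget $b$, never draws from $A$. We must show that $Q(\gamma)\le\mu(\gamma)$, and we may assume $Q(\gamma)>0$. Define
$$
h(b)=\frac1m\sum_{a\in A:\ c(a)\le b}x_a\,(1-c(a))^\theta .
$$

*Step 1: a single sequence of draws.* Suppose $h(b)>0$ and $Q(b)>0$. Let $F$ be the set of outcomes outside $A$ with $y_o>0$ and $c(o)\le b$. Some outcome of $A$ can be drawn and $Q(b)>0$, so $F$ is nonempty.

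The affordable outcomes in $A$ have total weight $w$ at least $m\,h(b)$. Conditioning on the next draw and then using (6),
$$
\sum_{o\in F}w_o\,Q(b-c(o))\ \ge\ Q(b)\Big(m\,h(b)+\sum_{o\in F}w_o\Big)\ \ge\ Q(b)\sum_{o\in F}\big(h(b)\,c(o)y_o+w_o\big).
$$
Hence some $o\in F$ satisfies
$$
Q(b-c(o))\ \ge\ Q(b)\left(1+\frac{h(b)\,c(o)}{(1-c(o))^\theta}\right).
$$
Start from $b_1=\gamma$, where $h(b_1)>0$, and repeat this choice for as long as $h$ is positive. We obtain costs $c_1,\dots,c_T\in(0,1)$ and budgets $b_{t+1}=b_t-c_t$ with $h(b_{T+1})=0$. Since $Q(b_{T+1})\le1$,
$$
-\ln Q(\gamma)\ \ge\ \sum_{t=1}^T\ln\left(1+\frac{h(b_t)\,c_t}{(1-c_t)^\theta}\right). \tag{7}
$$

*Step 2: a single cost inside $A$.* The numbers $\pi_a=x_a(1-c(a))/m$ form a probability distribution on $A$. Because $\theta-1=-1/\gamma$,
$$
h(b)=\sum_{a\in A}\pi_a\,\frac{\mathbf 1[c(a)\le b]}{(1-c(a))^{1/\gamma}} .
$$
By concavity of the logarithm, (7) implies $-\ln Q(\gamma)\ge\sum_a\pi_a\ln P_a$, where
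$$
P_a=\prod_{t\le T:\ b_t\ge c(a)}\left(1+\frac{c_t}{(1-c(a))^{1/\gamma}\,(1-c_t)^{1-1/\gamma}}\right).
$$
It remains to show that $P_a\ge1/\mu(\gamma)$ whenever $\pi_a>0$.

*Step 3: the choice of exponent.* Fix such an $a$, and put $D=\gamma-c(a)>0$ and $s_t=c_t/D$. Since $h(b_{T+1})=0$, we have $b_{T+1}<c(a)$. The product $P_a$ therefore runs over exactly the draws that take the budget from $\gamma$ to below $c(a)$. Their values $s_t$ sum to more than $1$.

By the weighted inequality of arithmetic and geometric means,
$$
0<(1-c(a))^{1/\gamma}(1-c_t)^{1-1/\gamma}\le\frac{(1-c(a))+(\gamma-1)(1-c_t)}{\gamma}=\frac{D-(\gamma-1)c_t}{\gamma}.
$$
Thus $f(s_t)>0$, and the factor of $P_a$ with index $t$ is at least
$$
1+\frac{\gamma c_t}{D-(\gamma-1)c_t}=\frac{D+c_t}{D-(\gamma-1)c_t}=\frac1{f(s_t)}.
$$
Lemma 4.3 now gives $P_a\ge1/\mu(\gamma)$. $\square$

## 5 From Partial Representation to a Deterministic Core

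Theorem 1 uses a price curve close to a step function, so its allocation comes from a fixed point. For an algorithm we use a convex curve, which makes (3) a system of linear inequalities.

As in Song and Nguyen, the input consists of a nonempty comparison set $\mathcal C\subseteq\mathcal O\setminus\{\perp\}$, the voters' lists over $\mathcal C$, and rational costs and budget. Costs are no longer rescaled.

**Theorem 2.** A deterministic algorithm, running in time polynomial in the input size, finds $S\subseteq\mathcal C$ with $c(S)\le B$ such that $\bigoplus S$ is in the $6.13$-approximate core with respect to $\mathcal C$.

The algorithm keeps a weight $r_i$ for the part of voter $i$ that is still unserved. In each round, prices pay for some of this weight and the remainder is carried forward. Fix
$$
\psi(z)=\frac{(3.6-z)_+}{2.6},\qquad I=\int_0^\infty\psi=\frac{162}{65},\qquad \omega=0.362,\qquad \gamma_0=6.125 .
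$$
Given $y$ and $S\subseteq\mathcal C$, let $z_i(S)$ be the mass of the outcomes that precede every member of $S$ in $i$'s list. For $S=\emptyset$, this is $y(\mathcal C)$. The *residual weight* of voter $i$ is
$$
r_i'(S)=r_i\,\big(1-\psi(z_i(S))\big)_+ .
$$
If $o$ precedes every member of $S$ in $i$'s list, then $Y_i(o)\le z_i(S)$, and therefore
$$
r_i\le r_i\,\psi(Y_i(o))+r_i'(S). \tag{8}
$$

The next lemma bounds the residual weight and the cost in one linear inequality. A round that spends more must also serve more, so again no budget is held in reserve.

**Lemma 5.1.** Let $R=\sum_i r_i>0$, let $b>0$, and put $\beta=(1-\omega)\gamma_0R/b$. If $y$ satisfies (3) and (4), then some $S\subseteq\mathcal C$ satisfies
$$
\frac1R\sum_{i\in N}r_i'(S)+\omega\,\frac{c(S)}{b}\ \le\ \omega-10^{-4}. \tag{9}
$$

**Proof.** Include each $o$ in $S$ independently with probability $\min\{1,y_o\}$. A set of mass $z$ is missed with probability at most $e^{-z}$. If $z_i(S)>z$, then $S$ misses the shortest initial segment of $i$'s list with mass greater than $z$. Hence $\Pr[z_i(S)>z]\le e^{-z}$, and
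$$
\mathbb E\big[(1-\psi(z_i(S)))_+\big]=\frac1{2.6}\int_1^{3.6}\Pr[z_i(S)>z]\,dz\le\frac{e^{-1}-e^{-3.6}}{2.6}<0.131 .
$$
By (4),
$$
\omega\,\frac{\mathbb E[c(S)]}{b}\le\frac{\omega I}{(1-\omega)\gamma_0}<0.2309 .
$$
The left side of (9) thus has expectation less than $0.3619=\omega-10^{-4}$. $\square$

Let $c_{\min}$ be the least cost in $\mathcal C$.

> **Algorithm 2: Iterated rounding with residual weights**
>
> Start with $r_i=1$ for all $i$ and with $b=B$. While $R=\sum_i r_i$ exceeds $0.005\,n\,c_{\min}/B$:
>
> 1. Set $\beta=(1-\omega)\gamma_0R/b$, and find $y$ satisfying (3) and (4).
> 2. Find $S$ satisfying (9), and subtract $c(S)$ from $b$.
> 3. Replace each $r_i$ by $r_i'(S)$, rounded up to a multiple of $R/(10^4n)$.
>
> Return the union of the sets chosen in Step 2.

**Lemma 5.2.** Algorithm 2 stops after $O(\log(2+B/c_{\min}))$ rounds. Its output costs at most $B$, and the merge of its output is in the $6.13$-approximate core with respect to $\mathcal C$.

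**Proof.** Index the variables by the round $t=0,1,\dots$. Step 1 is possible by Lemma 3.2, and Step 2 by Lemma 5.1. The rounding in Step 3 adds at most $10^{-4}R_t$ to the total weight, so (9) gives
$$
0\le R_{t+1}\le\omega R_t\,\frac{b_{t+1}}{b_t}.
$$
It follows that $b_{t+1}\ge0$, with strict inequality if there is another round. So the algorithm is well defined and respects the budget.

The same inequality gives $R_t\le\omega^tn$, which bounds the number $T$ of rounds. It also gives $R_t/b_t\le\omega^tn/B$ for $t<T$. Therefore
$$
\sum_{t<T}\beta_t\le\gamma_0\,\frac nB .
$$

Let $o^*$ be the merge of the output, and fix $o\in\mathcal C$. If $o\succ_i o^*$, then by (2) inequality (8) applies in every round. Since $r_i^{t+1}$ is at least the residual weight of round $t$, these inequalities telescope to
$$
1\le\sum_{t<T}r_i^t\,\psi(Y_i^t(o))+r_i^T .
$$
Summing over such voters and applying (3),
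$$
|\{i:o\succ_i o^*\}|\le c(o)\sum_{t<T}\beta_t+R_T\le(6.125+0.005)\,\frac{c(o)}B\,n .\qquad\square
$$

## 6 Efficient Computation of Core Allocations

**Proof of Theorem 2.** By Lemma 5.2, it is enough to implement each round in polynomial time.

Step 1 does not need the equality condition of Definition 3.1. It amounts to finding a feasible point of the following linear program in nonnegative variables $y_o$ and $p_{i,o}$:
$$
\begin{aligned}
2.6\,p_{i,o}+Y_i(o)&\ge3.6 &&\text{for all } i\in N,\ o\in\mathcal C,\\
\sum_{i\in N}r_i\,p_{i,o}&\le\beta\,c(o) &&\text{for all } o\in\mathcal C,\\
\beta\sum_{o\in\mathcal C}c(o)\,y_o&\le IR .
\end{aligned}
$$
Every feasible point has $p_{i,o}\ge\psi(Y_i(o))$, and so satisfies (3) and (4). A weighted LEO shows that the program is feasible.

Step 2 uses the method of conditional expectations. Suppose outcomes are included independently with probabilities $q_o$. Then $o$ is the first member of $S$ in $i$'s list with probability $q_o\prod_{o'}(1-q_{o'})$, where the product is over the outcomes preceding $o$. This first member, or the event $S=\emptyset$, determines $r_i'(S)$. We can therefore compute the expectation of the left side of (9) exactly. We fix the $q_o$ to $0$ or $1$ one at a time without increasing it.

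Finally, the numbers stay short. Step 3 makes each new weight equal to $jR/(10^4n)$ for an integer $0\le j\le10^4n$, and the new total has the same form. After $t$ rounds the weights thus have $O((t+1)\log(2n))$ bits. The remaining budget is $B$ minus a sum of polynomially many input costs. Hence every linear program has polynomial encoding length. $\square$

## 7 Applications and Conclusions

*Participatory budgeting with ranking ballots.* Suppose voters rank projects, judge a set by its best project, and costs are additive. A voter who prefers a set $T$ to the outcome also prefers some single project of $T$ to it. Summing (1) over the projects of $T$ then gives (1) for $T$, so the single projects suffice as a comparison set. Theorem 2 computes a $6.13$-approximate core outcome in polynomial time for arbitrary project costs. Theorem 1 gives a lottery over affordable project sets that extends the exact core guarantee to each voter with probability $1/2$.

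*Proportional clustering.* In the model of Chen et al. (2019), $n$ data points rank candidate centers by distance, and $k$ centers may be opened. Theorem 2 finds at most $k$ centers such that no candidate is strictly closer than the nearest open center for more than $6.13\,n/k$ points. Distances need not form a metric. Unequal opening costs are covered as well.

For $1\le\gamma\le3/2$, the tradeoff between the strength and the reach of the core guarantee is now settled. In this range, complementarities and unequal costs make representation no harder than it is in a Condorcet cycle.

Two questions are left open here. The first is the optimal tradeoff for $\gamma>3/2$, including the least factor at which all voters can be represented. Since Lemma 4.1 is tight, further progress must use more than a single fractional cover. The second is whether the optimal lottery of Theorem 1, which we obtain from a fixed point, can be sampled in polynomial time.

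## Appendix A: Existence of a Weighted LEO

**Proof of Lemma 3.2.** Let $E_o(y)=\sum_i r_i\psi(Y_i(o))-\beta c(o)$. The map
$$
y_o\mapsto\min\{L,\ (y_o+E_o(y))_+\}
$$
is a continuous map from $[0,L]^{\mathcal C}$ to itself. By Brouwer's theorem it has a fixed point $y$.

If $y_o=L$, then all prices for $o$ vanish and $E_o(y)<0$, which is impossible at a fixed point. So $y_o<L$ for every $o$. It follows that $E_o(y)\le0$, with equality when $y_o>0$. Thus $y$ is a weighted LEO.

Multiplying these conditions by $y_o$ and summing gives
$$
\beta\sum_o c(o)y_o=\sum_i r_i\sum_o y_o\,\psi(Y_i(o)).
$$
For each $i$, the intervals $[Y_i(o)-y_o,\,Y_i(o)]$ have disjoint interiors. On each of them, $\psi$ is at least its value at the right endpoint. The inner sum is therefore at most $\int_0^\infty\psi$, which proves (4). $\square$

## Appendix B: Proof of Lemma 4.3

Put $g=\gamma-1$. For $s,s'\ge0$ with sum $\sigma$ and product $p$,
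$$
f(s)f(s')=\frac{1-g\sigma+g^2p}{1+\sigma+p}. \tag{10}
$$
For fixed $\sigma$, the derivative in $p$ has the sign of $g^2(1+\sigma)-(1-g\sigma)$. So (10) is either strictly monotone in $p$ or constant.

*The product bound.* Since $f$ is decreasing, we may shrink the $s_t$ until their sum is exactly $1$. Maximize $\prod_t f(s_t)_+$ over the simplex $\{s\ge0:\sum_t s_t=1\}$. The maximum is positive, so all factors are positive at a maximizer. Choose a maximizer with the fewest nonzero coordinates.

Suppose two of its nonzero coordinates differ. Keeping their sum fixed, we can move their product $p$ slightly in either direction, so (10) must be constant in $p$. Now move $p$ continuously to $0$. The product of the two factors keeps its positive value, so both factors remain positive. This yields a maximizer with fewer nonzero coordinates, a contradiction.

Hence all nonzero coordinates equal $1/k$ for some $k$. As $f(0)=1$, the maximum is
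$$
f(1/k)^k=\Big(1-\frac{\gamma}{k+1}\Big)^k\le\mu(\gamma).
$$

*The range $\gamma\le3/2$.* Here $g\le1/2$, and $f$ is positive on $[0,1]$. For $\sigma\le1$ we have $g^2(1+\sigma)\le1/2\le1-g\sigma$. So (10) is nonincreasing in $p$, which means $f(s)f(s')\le f(s+s')$. By induction, $f(1/k)^k\le f(1)=1-\gamma/2$, with equality at $k=1$.

*The range $\gamma\ge2$.* Comparing power series shows that $-\ln(1-x)\ge x/(1-x/2)$ for $0\le x<1$. For $k+1>\gamma$, this gives
$$
-k\ln\Big(1-\frac{\gamma}{k+1}\Big)\ge\frac{k\gamma}{k+1-\gamma/2}\ge\gamma .
$$
Every term in the definition of $\mu(\gamma)$ is therefore at most $e^{-\gamma}$, and the terms converge to $e^{-\gamma}$ as $k\to\infty$. $\square$
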